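\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\x}{\mathbf{x}}

\title{A short proof of the spectral extremal theorem\\ for intersecting triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-fan $F_k$ is obtained by joining one vertex to both ends of each of $k$
disjoint edges. Cioab\u{a}, Feng, Tait and Zhang proved that, for large $n$, an
$F_k$-free graph of order $n$ with the largest spectral radius also has the largest
number of edges. We give a short proof from first principles, valid for all
$n\ge 112k^3$, which uses neither a stability theorem nor the value of the Tur\'an
number of $F_k$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$ we write $e(G)$ for the number of
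edges, $\delta(G)$ for the minimum degree, and $N(v)$ and $d(v)$ for the neighborhood
and the degree of a vertex $v$. The \emph{spectral radius} $\lambda(G)$ is the largest
eigenvalue of the adjacency matrix $A(G)$. Maximizing $\lambda(G)$ over a class of
graphs is known as a Brualdi--Solheid problem \cite{BS}. A much studied case is the
class of \emph{$F$-free} graphs, those with no subgraph isomorphic to a fixed graph
$F$; see Nikiforov's survey \cite{Nik}.

The classical version of the question concerns edges. Let $\ex(n,F)$ be the largest
number of edges in an $F$-free graph of order $n$, and let $\Ex(n,F)$ be the set of
such graphs that attain it. Here $F$ will be the \emph{$k$-fan} $F_k$, formed by $k$
disjoint edges and one further vertex, the \emph{center}, adjacent to all their ends.
Erd\H{o}s, F\"uredi, Gould and Gunderson solved the edge problem for this graph.

\begin{theorem}[\cite{EFGG}]\label{edge}
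If $k\ge1$ and $n\ge 50k^2$, then
\[
\ex(n,F_k)=\left\lfloor \frac{n^2}{4}\right\rfloor+
\begin{cases}
k^2-k & \text{for odd $k$,}\\
k^2-\frac32k & \text{for even $k$.}
\end{cases}
\]
\end{theorem}

The extremal graphs arise from a balanced complete bipartite graph by placing in one
side as many edges as possible, subject to the added graph having maximum degree and
matching number at most $k-1$. Chen and Lin \cite{CL} have recently extended
Theorem~\ref{edge} to all $n\ge4k$.

Cioab\u{a}, Feng, Tait and Zhang \cite{CFTZ} showed that, for sufficiently large $n$,
every solution of the spectral problem for $F_k$ belongs to $\Ex(n,F_k)$. They find a
large cut by the triangle removal lemma and F\"uredi's stability theorem. With the help
of Theorem~\ref{edge} and the Chv\'atal--Hanson theorem, they then eliminate two kinds
of exceptional vertices, prove that the cut is balanced, and compare the graph with a
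member of $\Ex(n,F_k)$. Li, Feng and Peng \cite{LFP} simplified this proof by replacing
the removal lemma with a supersaturation--stability inequality, which gives an explicit
bound on $n$ of order $k^4$. Wang, Kang and Xue \cite{WKX}, also by the stability
method, extended the result to every $F$ for which $\ex(n,F)$ exceeds the size of a
Tur\'an graph by $O(1)$. Zhai, Liu and Xue \cite{ZLX} identified the spectral maximizer
within $\Ex(n,F_k)$ for large $n$, and Li, Lu and Peng \cite{LLP} settled the case $k=2$
for all $n\ge7$.

The purpose of this paper is a short proof of the theorem of \cite{CFTZ}, in the
following explicit form.

\begin{theorem}\label{main}
Let $k\ge1$ and $n\ge112k^3$. If $G$ has the largest spectral radius among all
$F_k$-free graphs of order $n$, then
\[
G\in\Ex(n,F_k).
\]
\end{theorem}

We show that the Perron vector of $G$ is so close to constant that $\lambda(G)$ exceeds
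the average degree of $G$ by less than $2/n$. Any graph of order $n$ with more edges
than $G$ then has a larger spectral radius, and the theorem follows. In particular, we
never construct a bipartition of $G$, and we need neither Theorem~\ref{edge} nor any
description of $\Ex(n,F_k)$. The only results used without proof are the
Perron--Frobenius theorem and the Rayleigh principle.

Two of the tools come from earlier work. Giving a vertex a new neighborhood goes back to
Zykov \cite{Zyk} and is standard in spectral problems; see \cite{TT}. It is used in
\cite{CFTZ} to exclude vertices of small degree, and in \cite{WKX} to bound the
eigenvector entries from below, much as in our Lemma~\ref{lower}. Both papers take this
step after stability has supplied a partition. We apply it at the outset, and then once
more to the neighborhood of every vertex. Sorting the edges of an $F_k$-free graph by the
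number of triangles that contain them is also a known device; see Zhu, Chen, Gerbner,
Gy\H{o}ri and Hama Karim \cite{ZCGGH}.

\section{Some Lemmas}

We begin with two elementary properties of $F_k$-free graphs.

\begin{lemma}\label{cover}
For every vertex $w$ of an $F_k$-free graph there is a set $C_w\subseteq N(w)$ with
$|C_w|\le 2k-2$ such that $N(w)\setminus C_w$ is independent.
\end{lemma}

\begin{proof}
A maximal matching inside $N(w)$ has at most $k-1$ edges. Let $C_w$ be its vertex set.
\end{proof}

Call an edge of a graph of order $n$ \emph{heavy} if its ends have at least $n/7$ common
neighbors. Let $h(u)$ be the number of heavy edges incident with the vertex $u$.

\begin{lemma}\label{heavy}
In an $F_k$-free graph of order $n\ge14k$, we have $h(u)\le k-1$ for every vertex $u$,
and
\[
\sum_u h(u)\le 28(k-1)^2.
\]
\end{lemma}

\begin{proof}
Suppose that $uv_1,\dots,uv_k$ are distinct heavy edges. As $n/7\ge2k$, we can choose,
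for $i=1,\dots,k$ in turn, a common neighbor $w_i$ of $u$ and $v_i$ outside
$\{v_1,\dots,v_k,w_1,\dots,w_{i-1}\}$. The triangles $uv_iw_i$ form a copy of $F_k$, a
contradiction. Hence $h(u)\le k-1$.

Every edge inside $N(w)$ meets $C_w$, so each of the $n$ neighborhoods $N(w)$ contains at
most $2(k-1)^2$ heavy edges. Every heavy edge lies inside at least $n/7$ of these
neighborhoods. Thus there are at most $14(k-1)^2$ heavy edges, and $\sum_u h(u)$ counts
each of them twice.
\end{proof}

The next lemma says that a nearly constant eigenvector forces the spectral radius to be
close to the average degree.

\begin{lemma}\label{variance}
Let $G$ be a graph of order $n$ and let $\x$ be an eigenvector of $A(G)$ for
$\lambda=\lambda(G)$. For every real number $c$,
\[
c^2\bigl(\lambda n-2e(G)\bigr)\le 2\lambda\sum_u (x_u-c)^2.
\]
\end{lemma}

\begin{proof}
The eigenvalues of $A(G)$ lie in $[-\lambda,\lambda]$, so those of the symmetric matrix
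$M=\lambda I-A(G)$ are at most $2\lambda$. Let $\mathbf 1$ be the all-ones vector. Since
$M\x=\mathbf 0$,
\[
c^2\bigl(\lambda n-2e(G)\bigr)=(c\mathbf 1)^TM(c\mathbf 1)
=(\x-c\mathbf 1)^TM(\x-c\mathbf 1)\le2\lambda\|\x-c\mathbf 1\|^2. \qedhere
\]
\end{proof}

\section{The Proof of Theorem~\ref{main}}

Throughout this section, $n\ge112k^3$ and $G$ is an $F_k$-free graph of order $n$ whose
spectral radius $\lambda$ is as large as possible. The graph $G$ is connected, since
otherwise linking its components by bridges would raise the spectral radius and create no
triangle. So $\lambda$ has a positive eigenvector $\x$. Scale it so that its largest entry
is $1$, and let $\mu>0$ be its smallest entry. For $U\subseteq V(G)$ put
$x(U)=\sum_{u\in U}x_u$. Then $x(U)\le|U|$, and $\lambda x_u=x(N(u))$ for every vertex $u$.

The spectral radius of a graph is at least its average degree, and bipartite graphs are
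$F_k$-free. By the choice of $G$, therefore,
\begin{equation}\label{start}
\lambda\ge\frac{2\,\ex(n,F_k)}{n}\ge\frac2n\left\lfloor\frac{n^2}4\right\rfloor>\frac n2-1.
\end{equation}

The argument has three steps.
\begin{itemize}
\item We show that a vertex can be reattached, without creating $F_k$, to any subset of a
neighborhood that spans only heavy edges. This bounds the weight of such a subset in terms
of $\mu$.
\item We use this bound twice. The first use gives $\delta(G)>n/2-2k$, so that every
triangle has a heavy edge. The second gives $x_u-\mu\le (h(u)+1)/\lambda$ for every $u$.
\item Since heavy edges are few, $\x$ is almost constant, and Lemma~\ref{variance} yields
$\lambda n<2e(G)+2$.
\end{itemize}

\begin{lemma}\label{reattach}
Let $u$ be a vertex and let $U\subseteq N(u)$. If every edge of $G$ inside $U$ is heavy,
then
\[
x(U)\le\lambda\mu+1.
\]
\end{lemma}

\begin{proof}
Take a vertex $v$ with $x_v=\mu$. Form $G'$ from $G$ by deleting all edges at $v$ and then
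joining $v$ to every vertex of $U\setminus\{v\}$.

Suppose that $G'$ contains a copy $F$ of $F_k$. Then $v\in V(F)$, as $G'-v=G-v$. If $v$ is
the center of $F$, then $U$ contains $k$ disjoint edges of $G$, and together with $u$ they
form a copy of $F_k$ in $G$. Otherwise $v$ has exactly two neighbors $a,b$ in $F$, and $ab$
is an edge of $G$ inside $U$, hence heavy. Since $n/7>2k+1$, the vertices $a$ and $b$ have
a common neighbor $w$ in $G$ outside $V(F)$. Replacing $v$ by $w$ in $F$ again gives a copy
of $F_k$ in $G$. Both cases are impossible.

Thus $G'$ is $F_k$-free, and $\lambda(G')\le\lambda$. By the Rayleigh principle,
\[
0\ge \x^TA(G')\x-\x^TA(G)\x=2\mu\bigl(x(U\setminus\{v\})-\lambda\mu\bigr).
\]
Hence $x(U)\le x(U\setminus\{v\})+1\le\lambda\mu+1$.
\end{proof}

\begin{lemma}\label{lower}
We have $\lambda\mu\ge\lambda-2k+1$ and $\delta(G)>\frac n2-2k$.
\end{lemma}

\begin{proof}
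Take a vertex $z$ with $x_z=1$. The set $U=N(z)\setminus C_z$ from Lemma~\ref{cover} spans
no edges, and $x(U)\ge\lambda-(2k-2)$. Lemma~\ref{reattach} now gives the first inequality.
The second follows from it and \eqref{start}, because
$d(v)\ge x(N(v))=\lambda x_v\ge\lambda\mu$ for every vertex $v$.
\end{proof}

With the degree bound in hand, we can apply Lemma~\ref{reattach} to almost the whole of
each neighborhood.

\begin{lemma}\label{flat}
Every vertex $u$ satisfies $0\le\lambda(x_u-\mu)\le h(u)+1$.
\end{lemma}

\begin{proof}
If $v_1v_2v_3$ is a triangle of $G$, then inclusion--exclusion and Lemma~\ref{lower} give
\[
\sum_{i<j}|N(v_i)\cap N(v_j)|\ge d(v_1)+d(v_2)+d(v_3)-n>\frac n2-6k\ge\frac{3n}7,
\]
where the last step uses $n\ge84k$. So every triangle contains a heavy edge.

Let $U$ be the set of neighbors $a$ of $u$ for which $ua$ is not heavy. If $ab$ is an edge
inside $U$, then $ab$ must be the heavy edge of the triangle $uab$. Lemma~\ref{reattach}
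therefore applies to $U$, and
\[
\lambda x_u-h(u)\le x(U)\le\lambda\mu+1.
\]
This is the upper bound. The lower bound holds by the definition of $\mu$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Put $c=\mu+\frac1{2\lambda}$. By Lemma~\ref{flat}, we have $\lambda|x_u-c|\le h(u)+\frac12$
for every vertex $u$. Lemmas~\ref{variance} and~\ref{heavy} give
\begin{align*}
\lambda c^2\bigl(\lambda n-2e(G)\bigr)
&\le2\sum_u\Bigl(h(u)+\frac12\Bigr)^2\\
&=\frac n2+2\sum_uh(u)\bigl(h(u)+1\bigr)\le\frac n2+56k(k-1)^2.
\end{align*}
By Lemma~\ref{lower} and \eqref{start}, we also have
\[
\lambda c^2\ge\lambda(2c-1)=2\lambda\mu+1-\lambda\ge\lambda-4k+3>\frac n2-4k>0.
\]
As $n\ge112k^3>112k(k-1)^2+16k$, it follows that
\[
\lambda n-2e(G)\le\frac{n+112k(k-1)^2}{n-8k}<2.
\]
Combining this with \eqref{start}, we obtain
\[
e(G)\le\ex(n,F_k)\le\frac{\lambda n}2<e(G)+1.
\]
Both $e(G)$ and $\ex(n,F_k)$ are integers, so they are equal, and $G\in\Ex(n,F_k)$.
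\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R.~A. Brualdi and E.~S. Solheid, On the spectral radius of complementary
acyclic matrices of zeros and ones, \emph{SIAM J. Algebraic Discrete Methods} 7 (1986),
265--272.

\bibitem{CL} A. Chen and J. Lin, The sharp threshold for the Tur\'an number of friendship
graphs, arXiv:2612.41903.

\bibitem{CFTZ} S. Cioab\u{a}, L. Feng, M. Tait and X.-D. Zhang, The maximum spectral radius
of graphs without friendship subgraphs, \emph{Electron. J. Combin.} 27(4) (2020), \#P4.22.
Preprint version: The spectral radius of graphs with no intersecting triangles,
arXiv:1911.13082.

\bibitem{EFGG} P. Erd\H{o}s, Z. F\"uredi, R.~J. Gould and D.~S. Gunderson, Extremal graphs
for intersecting triangles, \emph{J. Combin. Theory Ser. B} 64 (1995), 89--100.

\bibitem{LFP} Y. Li, L. Feng and Y. Peng, A spectral Erd\H{o}s--Faudree--Rousseau theorem,
\emph{J. Graph Theory} 110 (2025), 408--425.

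\bibitem{LLP} Y. Li, L. Lu and Y. Peng, Spectral extremal graphs for the bowtie,
\emph{Discrete Math.} 346 (2023), 113680.

\bibitem{Nik} V. Nikiforov, Some new results in extremal graph theory, in \emph{Surveys in
Combinatorics 2011}, London Math. Soc. Lecture Note Ser. 392, Cambridge University Press,
2011, 141--181.

\bibitem{TT} M. Tait and J. Tobin, Three conjectures in extremal spectral graph theory,
\emph{J. Combin. Theory Ser. B} 126 (2017), 137--161.

\bibitem{WKX} J. Wang, L. Kang and Y. Xue, On a conjecture of spectral extremal problems,
\emph{J. Combin. Theory Ser. B} 159 (2023), 20--41.

\bibitem{ZLX} M. Zhai, R. Liu and J. Xue, A unique characterization of spectral extrema for
friendship graphs, \emph{Electron. J. Combin.} 29(3) (2022), \#P3.32.

\bibitem{ZCGGH} X. Zhu, Y. Chen, D. Gerbner, E. Gy\H{o}ri and H. Hama Karim, The maximum
number of triangles in $F_k$-free graphs, arXiv:2207.10162.

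\bibitem{Zyk} A.~A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik N.S.}
24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
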